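# Tail array sums of Harris chains: sharp central limit theorems without geometric ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik, Soulier and Wintenberger proved a central limit theorem for tail array sums of regularly varying functions of geometrically ergodic Markov chains. They asked for conditions covering non-geometric chains. We replace their hypotheses by one condition on the exceedances that occur before the chain returns to a small set. If the stationary mean hitting time of that set is finite, the condition is necessary and sufficient for the central limit theorem, with its usual variance, to hold at all intermediate thresholds. For any Harris ergodic chain satisfying the condition, we determine exactly which thresholds give this limit. We also show that self-normalised and random-threshold statistics are asymptotically normal at all intermediate thresholds, however slowly the chain mixes. Under the original hypotheses, we remove both logarithmic restrictions on the threshold and reach the optimal growth exponent.

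## 1. Setting and known results

Throughout, $(Y_j)_{j\ge0}$ is a Harris ergodic (positive Harris recurrent and aperiodic) Markov chain on a countably generated space, with kernel $P$ and invariant law $\pi$. Thus $\|P^n(y,\cdot)-\pi\|_{TV}\to0$ for every $y$, but no rate is assumed. We write $\mathbb P,\mathbb E$ for the stationary chain and $\mathbb E_y$ for the chain started at $y$. The letter $c$ denotes constants that may change from line to line.

Let $X_j=g(Y_j)\in\mathbb R^d$ and $p(u)=\mathbb P(|X_0|>u)$. We assume that $(X_j)$ is regularly varying with index $\alpha>0$. That is, for every $l\ge 0$ there is a measure $\nu_{0,l}$, homogeneous of order $-\alpha$, such that
$$\mathbb P\big(u^{-1}(X_0,\dots,X_l)\in A\big)/p(u)\to\nu_{0,l}(A)\qquad(u\to\infty)$$
for all continuity sets $A$ bounded away from the origin.

Fix $h\ge0$ and put
$$\xi_j=(X_j,\dots,X_{j+h}),\quad \|x\|=\max_i|x_i|,\quad \nu=\nu_{0,h},\quad \nu_u(\phi)=\mathbb E\phi(\xi_0/u)/p(u).$$
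Let $\mathcal L_q$ be the space of measurable, $\nu$-a.e. continuous functions $\phi$ with $|\phi|\le\Psi$ for some *envelope*
$$\Psi(x)=K\|x\|^q\,1\{\|x\|>\varepsilon\},\qquad K,\varepsilon>0. \tag{1}$$
Put $\mathcal L=\bigcup_{0\le q<\alpha/2}\mathcal L_q$. All envelopes below have $q<\alpha/2$. The exceedance indicator $I(x)=1\{|x_0|>1\}$ belongs to $\mathcal L$, and $\nu_u(I)=1$.

For $\phi\in\mathcal L$ we have $\nu_u(\phi)\to\nu(\phi)$ and
$$\frac{\mathbb E[\phi(\xi_0/u)\phi(\xi_l/u)]}{p(u)}\to c_l(\phi):=\int\phi(x_0,\dots,x_h)\,\phi(x_l,\dots,x_{l+h})\,d\nu_{0,l+h}. \tag{2}$$
Indeed, the integrands are a.e. continuous by stationarity, and Potter's bounds give $\limsup_u\nu_u(\Psi^{2+\delta})<\infty$ when $q(2+\delta)<\alpha$. The usual limiting variance is
$$\sigma^2(\phi)=c_0(\phi)+2\sum_{l\ge1}c_l(\phi). \tag{3}$$
We write $\mathbb G$ for the centred Gaussian process whose covariance is the polarisation of $\sigma^2$.

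A sequence $u_n\to\infty$ is *intermediate* if $k_n:=np(u_n)\to\infty$. The tail array sums and their normalised versions are
$$M_n(\phi)=\frac1{k_n}\sum_{j=0}^{n-1}\phi(\xi_j/u_n),\qquad \mathbb M_n(\phi)=\sqrt{k_n}\,\big(M_n(\phi)-\nu_{u_n}(\phi)\big).$$

### The theorem to be improved

A set $C$ is *small* if $P^m(y,\cdot)\ge\theta\lambda$ for all $y\in C$, for some $m\ge1$, $\theta>0$ and probability measure $\lambda$. The hypotheses of Kulik, Soulier and Wintenberger [KSW] include the following.

**(K)** There are a finite function $V\ge1$ whose sublevel sets are small, and constants $\gamma\in(0,1)$, $b<\infty$ and $q_0\in(0,\alpha)$, such that
$$PV\le\gamma V+b,\qquad |g|^{q_0}\le cV,\qquad \mathbb E[V(Y_0)\mid |X_0|>u]=O(u^{q_0}).$$

For $d=1$, their Theorem 2.3 gives finite-dimensional convergence of $\mathbb M_n$ to $\mathbb G$ on $\mathcal L_q$, provided that for some $\eta>0$:

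- $(\log n)^{1+\eta}k_n/n\to0$;
- either $q=0$, or $q(2+\delta)\le q_0$ and $(\log n)^{1+\eta}/k_n^{\delta/2}\to0$ for some $\delta>0$.

They normalise by the right tail, which changes only a constant. Their Theorem 2.4 gives uniform convergence over linearly ordered classes. They exhibit a non-geometric counterexample and leave open the problem of finding practical conditions for non-geometric chains.

### Other work

The general theory for mixing sequences [RLH, DR, KS2] and its extensions to sliding blocks and unbounded cluster functionals [DN, CK] use blocking. They give sufficient conditions that tie the threshold to a mixing rate.

Long memory has been treated for stochastic volatility models [KS1] and for linear processes [SOS]. For its model, [KS1] found both a transition in $k_n$ and the cancellation of long memory by a random threshold.

Regeneration has been applied to maxima and exceedance point processes [Ro, RZ], to estimators based on cycle maxima [BCT], and to stable limits [MW]. Necessary and sufficient conditions for the central limit theorem for a *fixed* function of a Harris chain are given in [Ch, BLL]. I know of no earlier necessary and sufficient conditions for tail array sums of such chains.

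## 2. Results

Let $\tau_C=\min\{j\ge1:Y_j\in C\}$. Call $C$ a *base set* if it is small, $\pi(C)>0$, and for some $r>0$
$$b_C:=\sup_{y\in C}\mathbb E_y\sum_{0\le j<\tau_C}(1+|X_j|^r)<\infty. \tag{4}$$
Base sets always exist, because $\pi(|g|^r)<\infty$ for $r<\alpha$ [MT, Theorems 14.0.1 and 5.5.7]. Fix one. Our condition is
$$\lim_{L\to\infty}\limsup_{u\to\infty}R_L(u)=0,\qquad R_L(u):=\mathbb E\Big[\sum_{L\le j<\tau_C}1\{|X_j|>u\}\ \Big|\ |X_0|>u\Big]. \tag{R}$$
This is Smith's anticlustering condition [Sm], with the block length replaced by the return time. A geometric bound on a similar quantity appears as an intermediate step in [KSW, Lemma 4.1].

Put $\rho(\phi,\psi)^2=\nu((\phi-\psi)^2)$. A class $\mathcal G\subset\mathcal L$ is *admissible* for $(u_n)$ if it has the following three properties.

- **(G1)** It has a common envelope $\Psi$. Every member is the pointwise limit of a sequence from a fixed countable subclass.
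- **(G2)** Its covering numbers satisfy $\int_0^1\sup_Q\sqrt{\log N(t\|\Psi\|_{Q,2},\mathcal G,L^2(Q))}\,dt<\infty$. The supremum is over finitely supported probability measures with $\|\Psi\|_{Q,2}>0$.
- **(G3)** $\lim_{\delta\downarrow0}\limsup_n\sup\{\nu_{u_n}((\phi-\psi)^2):\phi,\psi\in\mathcal G,\ \rho(\phi,\psi)<\delta\}=0$.

Every finite subset of $\mathcal L$ is admissible. Conditions (G1) and (G3) are also assumed in [KSW, Theorem 2.4]. Condition (G2) holds for all VC-subgraph classes, and in particular for linearly ordered ones.

**Theorem 1.** Assume (R). Then the series (3) converges absolutely for every $\phi\in\mathcal L$. Let $(u_n)$ be any intermediate sequence, let $\mathcal G$ be admissible, and let the chain have any initial law.

**(a)** We have $M_n(I)\to1$ in probability and, in $\ell^\infty(\mathcal G)$,
$$\sqrt{k_n}\Big(\frac{M_n(\phi)}{M_n(I)}-\nu_{u_n}(\phi)\Big)\Rightarrow\mathbb G^*(\phi):=\mathbb G(\phi)-\nu(\phi)\mathbb G(I).$$

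**(b)** If
$$\frac{k_n}{n}\;\mathbb E\Big[\tau_C\wedge\frac n{\sqrt{k_n}}\Big]\to0, \tag{T}$$
then $\mathbb M_n\Rightarrow\mathbb G$ in $\ell^\infty(\mathcal G)$. Conversely, if $\mathbb M_n(I)\Rightarrow\mathbb G(I)$, then (T) holds.

Condition (T) is automatic when $\mathbb E\tau_C<\infty$. For every chain, it holds when $k_n$ grows slowly enough.

**Theorem 2.** Any two of the following statements imply the third.

1. Condition (R) holds.
2. $\mathbb E\tau_C<\infty$.
3. $\sigma^2(I)<\infty$, and $\mathbb M_n(I)\Rightarrow N(0,\sigma^2(I))$ for every intermediate sequence.

Thus, when $\mathbb E\tau_C<\infty$, condition (R) is necessary and sufficient. In that case the central limit theorem for the exceedance count alone implies the uniform theorem for all admissible classes and all $h$.

The next result answers the question in [KSW]. It uses separate Lyapunov functions for the decay of large values and for recurrence. The second function need only satisfy a Foster-type inequality, which imposes no rate of ergodicity.

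**Theorem 3.** Let $C$ be small. Let $V,W\ge0$ and $f\ge1$ be finite measurable functions, with $V$ and $W$ bounded on $C$. Suppose that, for some $r>0$, $\gamma\in(0,1)$ and $b<\infty$,
$$|g|^r\le V,\qquad PV\le\gamma V+f,\qquad PW\le W-f+b1_C, \tag{5}$$
$$\mathbb E[W(Y_0)\mid|X_0|>u]=o(u^r), \tag{6}$$
$$\lim_{t\downarrow0}\limsup_{u\to\infty}\mathbb E\big[\log(1+tV(Y_0)/u^r)\bigm||X_0|>u\big]=0. \tag{7}$$
Then $C$ is a base set and (R) holds.

By Potter's bounds, (7) is automatic if $V\le c(1+|g|^r)$.

**Corollary 4.** Under (K), $\mathbb M_n\Rightarrow\mathbb G$ in $\ell^\infty(\mathcal G)$ for every intermediate sequence, every admissible class and every initial law. In particular, finite-dimensional convergence holds on $\mathcal L_q$ for every $q<\alpha/2$, whatever the value of $q_0$.

The exponent is optimal, since $\phi=|x_0|^{\alpha/2}I$ has $\nu(\phi^2)=\infty$.

For random thresholds, let $k=k(n)$ be integers with $k\to\infty$ and $k/n\to0$. Choose $u_n$ with $np(u_n)\sim k$. Let $\hat u_n$ be the $(k+1)$th largest of $|X_0|,\dots,|X_{n-1}|$, and set
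$$\hat\nu_n(\phi)=\sum_{j<n}\phi(\xi_j/\hat u_n)\Big/\sum_{j<n}1\{|X_j|>\hat u_n\}.$$

**Corollary 5.** Assume (R), and suppose that $\{\phi(\cdot/s):\phi\in\mathcal G_0,\ s\in[1/2,2]\}$ is admissible. Then
$$\sqrt k\,(\hat\nu_n-\nu_{\hat u_n})\Rightarrow\mathbb G^*\quad\text{in }\ell^\infty(\mathcal G_0).$$
The centring can be replaced by $\nu$ under the bias condition $\sqrt k\sup_{\phi\in\mathcal G_0,\,s\in[1/2,2]}|\nu_{su_n}(\phi)-\nu(\phi)|\to0$.

This covers the Hill estimator, for which $\phi=\log_+|x_0|$, with no assumption on the mixing rate.

## 3. Regeneration

### The initial law is irrelevant

Consider the censored sequence $(\xi_j1\{\|\xi_j\|>\varepsilon u_n\})_{j\ge0}$ under two initial laws. For fixed $l$, its first $l$ terms vanish with probability tending to one under both laws. The other terms are functions of $(Y_j)_{j\ge l}$, whose two laws are arbitrarily close in total variation when $l$ is large. Hence the total variation distance between the two laws of the censored sequence tends to zero.

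The statistics in Theorems 1 and 2 are functions of this sequence. We may therefore choose the initial law freely.

### Cycles

We use the Athreya–Ney–Nummelin construction; see [As, Section VII.3].

Since $\lambda P^l(C)\to\pi(C)>0$, we can replace $m$ by $m+l$ and $\lambda$ by the normalised restriction of $\lambda P^l$ to $C$, decreasing $\theta$. So we may assume that $m\ge h$ and $\lambda(C)=1$. Choose a measurable function $w(y,z)\in[0,1]$, vanishing for $z\notin C$, such that
$$w(y,z)P^m(y,dz)=\theta\lambda(dz),\qquad y\in C.$$

Let $\mathbf P,\mathbf E$ refer to the chain started from $\lambda$, together with independent uniform variables $U_j$ on $[0,1]$. Put $\mathcal F_j=\sigma(Y_i,U_i:i\le j)$. Define trial times by
$$s_0=0,\qquad s_{l+1}=\min\{j\ge s_l+m:Y_j\in C\}.$$
Trial $l$ succeeds if $U_{s_l+m}<w(Y_{s_l},Y_{s_l+m})$. In that case $s_{l+1}=s_l+m$ is called a regeneration time. Let $T_0=0$, let $T_1<T_2<\cdots$ be the regeneration times, and put $\ell_i=T_{i+1}-T_i$.

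By construction,
$$\mathbf P(\text{trial $l$ succeeds},\ Y_{s_l+m}\in A\mid\mathcal F_{s_l})=\theta\lambda(A).$$
So, for $i\ge1$, the process from $T_i$ onwards is a copy of the original process. It is independent of $T_i$ and of the history up to time $T_i-m$. This has three consequences.

- The cycles $\mathcal C_i=(Y_j)_{T_i\le j<T_{i+1}}$ form a stationary 1-dependent sequence.
- The lengths $\ell_i\ge m$ are i.i.d., and $\mathbf P(\ell_0=m)=\theta$.
- The shortened cycles $(Y_j)_{T_i\le j<T_{i+1}-m}$ are i.i.d.

Let $S$ be a finite stopping time with $Y_S\in C$, and let $S^*$ be the fourth regeneration time strictly after $S$. Then
$$\mathbf E\Big[\sum_{S\le j<S^*}(1+|X_j|^r)\ \Big|\ \mathcal F_S\Big]\le mb_C(1+4/\theta). \tag{8}$$
To see this, note that each excursion from $C$ contributes at most $b_C$ in conditional mean. The first trial time at or after $S$ comes within $m$ excursions, and each interval $[s_l,s_{l+1})$ consists of at most $m$ excursions. Four successes take $4/\theta$ trials on average, and whether a trial is needed is known when it starts.

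In particular, $\mu:=\mathbf ET_1<\infty$. Since $Y_{T_1}$ and $Y_0$ have the same law, the expected occupation measure of a cycle is invariant, so it equals $\mu\pi$. The Markov property on the events $\{j<T_1\}\in\mathcal F_j$ now gives
$$\mathbf E\sum_{j<T_1}F(Y_j,Y_{j+1},\dots)=\mu\,\mathbb EF(Y_0,Y_1,\dots) \tag{9}$$
for every nonnegative or integrable $F$.

From now on $u\ge1$, $p=p(u)$ and $\phi_j=\phi(\xi_j/u)$. Thus $I_j=1\{|X_j|>u\}$. Define the cycle sums and the sums over distant pairs by
$$B_i(\phi)=\sum_{T_i\le j<T_{i+1}}\phi_j,\qquad \Pi_L(\phi)=\sum_{i<T_1}\ \sum_{i+L\le j<T_3}\phi_i\phi_j.$$
Since $h\le m$, the variable $B_i(\phi)$ is a function of $(\mathcal C_i,\mathcal C_{i+1})$. These pairs form a stationary 2-dependent sequence. By (9), $\mathbf EB_i(\phi)=\mu p\,\nu_u(\phi)$.

**Lemma 6.** For $L\ge1$ and $a\ge1$,
$$\mu pR_L(u)\le\mathbf E\Pi_L(I)\le\mathbf E\sum_{i<T_1}\sum_{i+L\le j<T_4}I_iI_j\le\mu p\,\big(R_L(u)+cu^{-r}\big), \tag{10}$$
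$$\mu\,\mathbb E[\tau_C\wedge a]\le\mathbf E[T_1(T_1\wedge a)]\le c\,\mathbb E[\tau_C\wedge a]. \tag{11}$$

*Proof.* Let $S_i=\min\{j>i:Y_j\in C\}$. On $\{i<T_1\}$ we have $S_i\le T_1$ and $T_4\le S_i^*$.

By (9), the pairs with $j<S_i$ contribute exactly $\mu pR_L(u)$. By (8) and the bound $I_j\le u^{-r}|X_j|^r$, the pairs with $S_i\le j<T_4$ contribute at most $cu^{-r}\mu p$. This proves (10).

For (11), observe that
$$\tfrac12T_1(T_1\wedge a)\le\sum_{i<T_1}\big((T_1-i)\wedge a\big)\le T_1(T_1\wedge a).$$
The $i$th summand lies between $(S_i-i)\wedge a$ and $((S_i-i)\wedge a)+S_i^*-S_i$. Apply (9), (8) and the bound $\tau_C\wedge a\ge1$. ∎

## 4. Estimates for cycle sums

**Lemma 7.** Assume (R). For every envelope $\Psi$:

- **(a)** $\mathbf EB_0(\Psi)^2=O(p)$ as $u\to\infty$;
- **(b)** $\lim_{L\to\infty}\limsup_u p^{-1}\mathbf E\Pi_L(\Psi)=0$;
- **(c)** $\lim_{A\to\infty}\limsup_u p^{-1}\mathbf E[B_0(\Psi)^2;\,B_0(\Psi)>A]=0$.

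*Proof.* First take $J(x)=1\{\|x\|>1\}$. We have $J_i\le I_i+\dots+I_{i+h}$, and every cycle has length at least $h$. So, for $L>h$,
$$\Pi_L(J)\le(h+1)^2\sum_{i<T_2}\ \sum_{i+L-h\le j<T_4}I_iI_j.$$
Stationarity of the cycles and (10) give
$$\mathbf E\Pi_L(J)\le cp\,\big(R_{L-h}(u)+u^{-r}\big).$$

Put $N=B_0(J)$. Then $\mathbf EN\le(h+1)\mu p$. Separating near and distant pairs gives $N^2\le2LN+2\Pi_L(J)$. Consequently
$$\mathbf EN^2\le cp\,(1+R_1(u)),\qquad N^21\{N>4L\}\le4\Pi_L(J), \tag{12}$$
where the first bound uses $L=h+1$. Since $R_1\le L+R_L$, condition (R) implies that $R_1(u)$ is bounded for large $u$. This proves (a)–(c) for $J$.

Now write $\Psi=\Psi'+\Psi''$, where $\Psi'=\Psi1\{\|x\|\le2^{l_0}\}$. The function $\Psi'$ is bounded by a multiple of $J(\cdot/\varepsilon)$. Using the result for $J$ at level $\varepsilon u$, we obtain (a)–(c) for $\Psi'$.

For the remainder, we have
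$$\Psi''(x)\le K\sum_{l\ge l_0}2^{(l+1)q}J(x/2^l).$$
Choose $\alpha'\in(2q,\alpha)$. Potter's bound gives $p(2^lu)\le c\,2^{-l\alpha'}p(u)$ for large $u$ and all $l\ge0$. Apply Minkowski's inequality and (12) at the levels $2^lu$. This gives
$$\|B_0(\Psi'')\|_2\le c\sqrt p\sum_{l\ge l_0}2^{-l(\alpha'/2-q)}\big(1+R_1(2^lu)\big)^{1/2}. \tag{13}$$
The series tends to zero as $l_0\to\infty$, uniformly for large $u$. This proves (a).

Part (b) follows from (13), the Cauchy–Schwarz inequality and
$$\Pi_L(\Psi)\le\Pi_L(\Psi')+B_0(\Psi'')\sum_{i=0}^2B_i(\Psi)+B_0(\Psi)\sum_{i=0}^2B_i(\Psi'').$$
Part (c) follows from (13) and the inequality
$$(x+y)^21\{x+y>A\}\le4x^21\{x>A/2\}+4y^2,\qquad x,y\ge0.$$
In both cases we let $l_0\to\infty$ last. ∎

For $\phi\in\mathcal L$ with $\mathbf EB_0(|\phi|)^2<\infty$, put
$$v_u(\phi)=\mathbf E\big[B_0(\phi)\big(B_0(\phi)+2B_1(\phi)+2B_2(\phi)\big)\big].$$

**Lemma 8.** Whether or not (R) holds,
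$$v_u(\phi)=\mu\,\mathbb E\phi_0^2+2\mu\sum_{0<l<L}\mathbb E\phi_0\phi_l+2\,\mathbf E\Pi_L(\phi)+O(Lp^2). \tag{14}$$
Under (R), the series (3) converges absolutely and $v_u(\phi)/(\mu p)\to\sigma^2(\phi)$.

*Proof.* Expanding the product gives
$$v_u(\phi)=\mathbf E\sum_{i<T_1}\phi_i\Big(\phi_i+2\sum_{i<j<T_3}\phi_j\Big).$$
The pairs with $j\ge i+L$ give $2\mathbf E\Pi_L(\phi)$. For the other pairs, drop the restriction $j<T_3$ and apply (9). The added indices $j$ lie in cycles $3,\dots,L+2$. By 2-dependence, the error is at most $2L(\mathbf EB_0(|\phi|))^2=O(Lp^2)$. This proves (14).

Assume (R) and apply (14) to $|\phi|$. By (2) and Lemma 7(a), the partial sums of $\sum_lc_l(|\phi|)$ are bounded. Finally, divide (14) by $\mu p$, let $u\to\infty$ and then $L\to\infty$, and use Lemma 7(b). ∎

## 5. Proof of Theorem 1

We first record three properties of admissible classes.

- The space $(\mathcal G,\rho)$ is totally bounded. Indeed, take a large sample from the normalised restriction of $\nu$ to $\{\|x\|>\varepsilon\}$. A finite $\rho$-separated set stays separated for the empirical measure, so (G2) bounds its size.
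- We have $\sup_{\mathcal G}|\nu_{u_n}(\phi)-\nu(\phi)|\to0$. This follows from convergence on finite $\rho$-nets, (G3) and the Cauchy–Schwarz inequality.
- Finite unions of admissible classes are admissible. To check (G3), approximate within each class by a finite net and use convergence of the distances between net points.

In particular, we may assume that $I\in\mathcal G$. Take $u=u_n$ and set
$$a_n=\frac n{\sqrt{k_n}},\qquad n'=\lfloor n/\mu\rfloor,\qquad \eta_n=\min\{i:T_i\ge n\},\qquad \Delta_n=\frac{\mu\eta_n-n}{a_n}.$$
Then $a_n\to\infty$, $a_n=o(n)$ and $n/a_n^2=p$. Also $\eta_n\le n$, and $\eta_n/n\to1/\mu$ almost surely. Write $\bar B_i=B_i-\mathbf EB_i$ and
$$\mathbb G_n(\phi)=k_n^{-1/2}\sum_{i<n'}\bar B_i(\phi).$$

### Step 1. Convergence of $\mathbb G_n$ to $\mathbb G$

By Lemmas 7(a) and 8, $\operatorname{Var}\mathbb G_n(\phi)\to\sigma^2(\phi)$, and the sum of the variances of the summands is bounded. Lemma 7(c) gives Lindeberg's condition. These three properties imply asymptotic normality for a 2-dependent array [Or]. Linearity in $\phi$ then gives finite-dimensional convergence.

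For equicontinuity, split the indices $i$ into their three residue classes modulo 3. Within each class, the pairs $(\mathcal C_i,\mathcal C_{i+1})$ are i.i.d. We use two standard facts about i.i.d. variables $\zeta_i$ and classes $\{f_{n,\phi}:\phi\in\mathcal G\}$ with envelopes $F_n$. They apply when the classes have the measurability given by (G1), and their covering numbers, relative to $F_n$, are bounded by those in (G2).

- **(E1)** [VW, Theorem 2.14.1] For every $l$,
$$\mathbf E\sup_\phi\Big|\sum_{i<l}\big(f_{n,\phi}(\zeta_i)-\mathbf Ef_{n,\phi}\big)\Big|^2\le c\,l\,\mathbf EF_n^2.$$
- **(E2)** [VW, Theorems 2.11.1 and 2.11.22] Suppose that $\mathbf EF_n^2=O(1)$, that $\mathbf E[F_n^2;F_n>t\sqrt n]\to0$ for all $t>0$, and that
$$\lim_{\delta\downarrow0}\limsup_n\sup_{\rho(\phi,\psi)<\delta}\mathbf E(f_{n,\phi}-f_{n,\psi})^2=0.$$
Then centred sums of $l_n\asymp n$ terms, divided by $\sqrt n$, are asymptotically $\rho$-equicontinuous.

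We apply these facts with $f_{n,\phi}=B_0(\phi)/\sqrt p$ and $F_n=B_0(\Psi)/\sqrt p$.

The covering bound is a weighted form of an argument in [Le, BP]. Given a finitely supported law $\mathbf Q$ on pairs of cycles, define the finitely supported measure
$$Q=\int B_0(\Psi)\sum_{j<T_1:\ \Psi_j>0}\Psi_j^{-1}\,\delta_{\xi_j/u}\ d\mathbf Q.$$
Then $Q(\Psi^2)=\mathbf Q(B_0(\Psi)^2)$. By Cauchy–Schwarz, $\mathbf Q(B_0(\phi-\psi)^2)\le Q((\phi-\psi)^2)$. Normalising $Q$ does not change covering numbers relative to the envelope, so the bound in (G2) is inherited.

The two envelope conditions in (E2) follow from Lemma 7(a) and (c). For the last condition, separating near and distant pairs gives
$$p^{-1}\mathbf EB_0(\phi-\psi)^2\le2L\mu\,\nu_{u_n}((\phi-\psi)^2)+8p^{-1}\mathbf E\Pi_L(\Psi).$$
Now use (G3) and Lemma 7(b). Hence $\mathbb G_n$ is asymptotically $\rho$-equicontinuous, and $\mathbb G_n\Rightarrow\mathbb G$ in $\ell^\infty(\mathcal G)$.

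### Step 2. An expansion valid for every intermediate sequence

We have the identity
$$\mathbb M_n(\phi)=k_n^{-1/2}\sum_{i<\eta_n}\bar B_i(\phi)+\nu_{u_n}(\phi)\Delta_n-k_n^{-1/2}\sum_{n\le j<T_{\eta_n}}\phi_j.$$
The last sum is at most $\max_{i<n}B_i(\Psi)$ in absolute value. By Lemma 7(c), for every $t>0$,
$$\mathbf P\Big(\max_{i<n}B_i(\Psi)>t\sqrt{k_n}\Big)\le\frac{\mathbf E[B_0(\Psi)^2;\,B_0(\Psi)>t\sqrt{k_n}]}{t^2p}\to0.$$

Next, apply (E1) and Doob's inequality in each residue class. For all $i_0$ and $N$, this gives
$$\mathbf E\max_{l\le N}\sup_\phi\Big|\sum_{i_0\le i<i_0+l}\bar B_i(\phi)\Big|^2\le cNp.$$
For each $\delta>0$, the event $|\eta_n-n'|\le\delta n$ has probability tending to one. On this event, replacing $\eta_n$ by $n'$ in the first term of the identity causes an error whose supremum has mean square at most $c\delta$. Therefore, uniformly on $\mathcal G$,
$$\mathbb M_n(\phi)=\mathbb G_n(\phi)+\nu_{u_n}(\phi)\Delta_n+o_{\mathbf P}(1). \tag{15}$$

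Since $\Delta_n/\sqrt{k_n}=(\mu\eta_n-n)/n\to0$, we get $M_n(I)\to1$. Moreover, $\Delta_n$ cancels exactly in
$$\mathbb M_n^*(\phi):=\mathbb M_n(\phi)-\nu_{u_n}(\phi)\mathbb M_n(I)=\mathbb G_n(\phi)-\nu(\phi)\mathbb G_n(I)+o_{\mathbf P}(1). \tag{16}$$
The process in part (a) equals $\mathbb M_n^*/M_n(I)$. This proves (a).

### Step 3. The renewal term vanishes if and only if (T) holds

Put $D_n=(T_{n'}-\mu n')/a_n$. Fix $x\in\mathbb R$ and let $l=\lfloor(n+xa_n)/\mu\rfloor$. Then $\{\Delta_n>x\}=\{T_l<n\}$. The weak law of large numbers, applied to $T_l-T_{n'}$, gives
$$(T_l-n)/a_n=x+D_n+o_{\mathbf P}(1).$$
Use this on finite grids of values of $x$. It follows that if one of $\Delta_n$ and $D_n$ is tight, then so is the other, and $\Delta_n+D_n\to0$ in probability.

Define
$$Q_n=n\,\mathbf E[1\wedge(\ell_0/a_n)^2],\qquad Q_n'=n\,\mathbf E(\ell_0-a_n)_+/a_n.$$
Then $Q_n+Q_n'=p\,\mathbf E[\ell_0(\ell_0\wedge a_n)]$. By (11), condition (T) is equivalent to $Q_n+Q_n'\to0$.

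The lengths are i.i.d. and $\mathbf P(\ell_1=m)=\theta$. Hence
$$|\mathbf Ee^{\mathrm itD_n}|^2=\Big(\mathbf E\cos\frac{t(\ell_0-\ell_1)}{a_n}\Big)^{n'}\le\exp\Big(-n'\theta\,\mathbf E\Big[1-\cos\frac{t(\ell_0-m)}{a_n}\Big]\Big).$$
If $D_n$ is tight, the left side is at least $1/2$ on some interval $[0,t_0]$, for all $n$. If $D_n\to0$, it tends to one uniformly on that interval. Take logarithms and integrate over $t$. Since $\int_0^{t_0}(1-\cos tx)\,dt\ge c(1\wedge x^2)$ with $c>0$, and $n/a_n^2\to0$, we obtain
$$D_n\text{ tight}\ \Longrightarrow\ Q_n=O(1),\qquad D_n\to0\ \Longrightarrow\ Q_n\to0. \tag{17}$$

Suppose now that $Q_n\to0$. With probability tending to one, no $\ell_i$ with $i<n'$ exceeds $a_n$. The variance of $a_n^{-1}\sum_{i<n'}(\ell_i\wedge a_n)$ also tends to zero. Thus
$$D_n=-(n'/n)Q_n'+o_{\mathbf P}(1).$$
Together with (17), this shows that (T), $D_n\to0$ and $\Delta_n\to0$ are equivalent. By (15), condition (T) implies $\mathbb M_n\Rightarrow\mathbb G$.

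### Step 4. Necessity of (T)

Suppose that $\mathbb M_n(I)\Rightarrow\mathbb G(I)$. By (15), $\Delta_n$ is tight. Step 3 then shows that $D_n$ is tight, that $Q_n=O(1)$, and that
$$\mathbb M_n(I)=\mathbb G_n(I)-D_n+o_{\mathbf P}(1).$$
We must rule out cancellation between the two terms. We claim that
$$\mathbf E[\mathbb G_n(I)F(D_n)]\to0\quad\text{for every bounded Lipschitz function }F. \tag{18}$$

Put $N_i=B_i(I)$ and $\Lambda_i=\sum_{j\ge0,\,|j-i|\le2}|\ell_j-\mu|$. Delete from $D_n$ the summands with $|j-i|\le2$. The result is independent of $N_i$, and the deletion changes $F(D_n)$ by at most $c(\Lambda_i\wedge a_n)/a_n$. Since $a_n\sqrt{k_n}=n$, the expectation in (18) is bounded in absolute value by
$$c\sup_i\mathbf E[(N_i+\mu p)(\Lambda_i\wedge a_n)].$$

The bound $Q_n=O(1)$ gives $\mathbf E(\Lambda_i\wedge a_n)^2=O(1/p)$. Split according to whether $N_i\le A$, and use Cauchy–Schwarz when $N_i>A$. The preceding display is at most
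$$cp+cA\sup_i\mathbf E[\Lambda_i;N_i>0]+c\big(p^{-1}\mathbf E[N_0^2;N_0>A]\big)^{1/2}.$$
The middle term tends to zero, because the $\Lambda_i$ are uniformly integrable and $\mathbf P(N_i>0)\le\mu p$. By Lemma 7(c), the upper limit of the last term tends to zero as $A\to\infty$. This proves (18).

Let $(G,D)$ be a subsequential limit in law of $(\mathbb G_n(I),D_n)$. Both $G$ and $G-D$ have law $N(0,\sigma^2(I))$, so $D\in L^2$. Since $\mathbb G_n(I)$ is bounded in $L^2$, (18) gives $\mathbf E[GF(D)]=0$. Taking for $F$ truncations of the identity, we get $\mathbf E[GD]=0$. Hence
$$\sigma^2(I)=\mathbf E(G-D)^2=\sigma^2(I)+\mathbf ED^2,$$
so $D=0$. Thus $D_n\to0$, and (T) follows from Step 3. ∎

## 6. Proof of Theorem 2

**Statements 1 and 2 imply 3.** This is Theorem 1(b).

**Statements 1 and 3 imply 2.** Suppose that $\mathbb E\tau_C=\infty$, so that $e_n:=\mathbb E[\tau_C\wedge\sqrt n]\to\infty$. Choose $u_n\to\infty$ so slowly that $p(u_n)\ge1/e_n$ for large $n$. Then $k_n\ge\sqrt n$, so the sequence is intermediate. Since $n/\sqrt{k_n}\ge\sqrt n$, condition (T) fails. This contradicts Theorem 1(b).

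**Statements 2 and 3 imply 1.** By (11), $\mathbf E\ell_0^2<\infty$. We first hold the level $u$ fixed and study
$$Z_{n,u}=(np)^{-1/2}\sum_{j<n}(I_j-p).$$
As before, write $N_i=B_i(I)$.

*Case A: $\mathbf EN_0^2<\infty$.* The variables $\tilde N_i=N_i-p\ell_i$ are centred, square integrable, stationary and 1-dependent. We have $\max_{i<n}\ell_i=o_{\mathbf P}(\sqrt n)$. Kolmogorov's inequality, applied to even and odd indices, lets us replace $\eta_n$ by $n'$ as in Step 2. Hence
$$\sum_{j<n}(I_j-p)=\sum_{i<n'}\tilde N_i+o_{\mathbf P}(\sqrt n).$$
It follows that $Z_{n,u}\Rightarrow N(0,\sigma_u^2)$, where
$$\mu p\,\sigma_u^2=\mathbf E[\tilde N_0(\tilde N_0+2\tilde N_1+2\tilde N_2)].$$

*Case B: $\mathbf EN_0^2=\infty$.* Let $N_i'$ count the exceedances in $[T_i,T_{i+1}-m)$. These variables are i.i.d. with infinite variance. The differences $N_i-N_i'$ are bounded by $m$ and 1-dependent. Since $T_{n'}-n=O_{\mathbf P}(\sqrt n)$,
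$$\sum_{j<n}(I_j-p)=\sum_{i<n'}(N_i'-\mathbf EN_0')+O_{\mathbf P}(\sqrt n).$$
Divide the sum on the right by $\sqrt n$. The squared modulus of its characteristic function is then at most
$$\exp\big(-n'\,\mathbf E[1-\cos(t(N_0'-N_1')/\sqrt n)]\big).$$
By Fatou's lemma this tends to zero for every $t\ne0$. Hence the probability of any bounded interval tends to zero, and $|Z_{n,u}|\to\infty$ in probability.

*A diagonal argument.* Take any levels $z_l\uparrow\infty$. Choose $n_1<n_2<\cdots$ such that $n_lp(z_l)\ge l$ and:

- in Case A, the law of $Z_{n_l,z_l}$ is within Lévy distance $1/l$ of $N(0,\sigma_{z_l}^2)$;
- in Case B, $\mathbf P(|Z_{n_l,z_l}|>l)\ge1/2$.

Setting $u_n=z_l$ for $n_l\le n<n_{l+1}$ defines an intermediate sequence. Statement 3 forces Case A to hold for all large $l$, and $\sigma_{z_l}^2\to\sigma^2(I)$. The levels were arbitrary. So Case A holds for all large $u$, and $\sigma_u^2\to\sigma^2(I)$.

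*Conclusion.* Since $\mathbf EN_0^2\le v_u(I)$, the Cauchy–Schwarz inequality gives
$$|v_u(I)-\mu p\,\sigma_u^2|\le c\big(p\sqrt{v_u(I)}+p^2\big).$$
This implies first that $v_u(I)=O(p)$, and then that $v_u(I)/(\mu p)\to\sigma^2(I)$. Insert the lower bound from (10) into (14), and let $u\to\infty$. We obtain
$$\sigma^2(I)\ge1+2\sum_{0<l<L}c_l(I)+2\limsup_uR_L(u).$$
Thus $\limsup_uR_L(u)\le\sum_{l\ge L}c_l(I)$, which tends to zero as $L\to\infty$. ∎

## 7. Proofs of Theorem 3 and the corollaries

We use the comparison theorem [MT, Theorems 14.2.2 and 14.3.7]. It states that if finite nonnegative functions satisfy $PU\le U-f_1+f_2$, then $\pi(f_1)\le\pi(f_2)$ and
$$\mathbb E_y\sum_{j<\tau_C}f_1(Y_j)\le U(y)+\mathbb E_y\sum_{j<\tau_C}f_2(Y_j).$$

**Proof of Theorem 3.** The last inequality in (5) gives $\pi(C)\ge1/b$. Moreover,
$$P(V+2W)\le V+2W-(1-\gamma)V-f+2b1_C.$$
The comparison theorem gives (4), so $C$ is a base set.

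Put $U_u=\log(1+V/u^r)+W/u^r$ and $\kappa=\log(2/(1+\gamma))>0$. Jensen's inequality gives
$$P\log(1+V/u^r)\le\log(1+\gamma V/u^r)+f/u^r.$$
Also $\log(1+v)-\log(1+\gamma v)\ge\kappa$ for $v\ge1$. Therefore
$$PU_u\le U_u-\kappa1\{|g|>u\}+bu^{-r}1_C.$$
For $y\notin C$, it follows that $\kappa\,\mathbb E_y\sum_{j<\tau_C}I_j\le U_u(y)$.

Iterating (5) gives
$$P^LV\le\gamma^LV+\sum_{i<L}P^if,\qquad P^LW+\sum_{i<L}P^if\le W+bL.$$
On $\{\tau_C>L\}$ we have $Y_L\notin C$. The Markov property at time $L$ and Jensen's inequality now yield
$$\kappa R_L(u)\le\mathbb E[P^LU_u(Y_0)\mid|X_0|>u]\le\mathbb E\Big[\log\Big(1+\frac{\gamma^LV(Y_0)}{u^r}\Big)+\frac{W(Y_0)+bL}{u^r}\ \Big|\ |X_0|>u\Big]. \tag{19}$$
Conditions (6) and (7) give (R). ∎

**Proof of Corollary 4.** Take $r=q_0$, and multiply $V$ by a constant so that $V\ge1\vee|g|^r$. Let $f\equiv b\vee1$. Let $C=\{V\le x\}$, where $x$ is so large that $\gamma+b/x<1$. Since
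$$P\log V\le\log V+\log(\gamma+b/V),$$
the function $W=A\log V$ satisfies (5) for large $A$, after enlarging the constant in front of $1_C$. Conditions (6) and (7) follow from (K) and Jensen's inequality. Finally, $\pi(V)<\infty$ gives $\mathbb E\tau_C\le\pi(W)+c<\infty$. Apply Theorems 3 and 1(b). ∎

*Remark.* In [KSW], the last bound in (K) is written along the levels $su_n$, for each $s>0$. Corollary 4 holds for the given sequence $(u_n)$ under this weaker reading too.

Indeed, the proof of Theorem 1 needs Lemma 7 only at $u=u_n$. Inequality (19) gives (R) along each sequence $(su_n)$, which handles $\Psi'$. For $v=2^lu_n$, Potter's bound gives
$$\mathbb E[V(Y_0)/v^r\mid|X_0|>v]\le c\,p(u_n)/p(v)\le c\,2^{l(\alpha+1)}.$$
By (19) and Jensen's inequality, $R_1(2^lu_n)\le c(1+l)$, uniformly for large $n$. This suffices in (13).

**Proof of Corollary 5.** Write $\phi^s=\phi(\cdot/s)$. The class $\{I^s:s\in[1/2,2]\}$ is linearly ordered, and it is admissible by the uniform convergence theorem for $p$. Adjoin it to the given class.

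Theorem 1(a) gives $M_n(I^s)\to s^{-\alpha}$ in probability, uniformly in $s$. Hence $\hat s=\hat u_n/u_n\to1$ and $M_n(I^{\hat s})\to1$ in probability. Since $\nu_{u_n}(\phi^s)=\nu_{su_n}(\phi)\nu_{u_n}(I^s)$, we have
$$\sqrt{k_n}\,\big(\hat\nu_n(\phi)-\nu_{\hat u_n}(\phi)\big)=\frac{\mathbb M_n^*(\phi^{\hat s})-\nu_{\hat u_n}(\phi)\,\mathbb M_n^*(I^{\hat s})}{M_n(I^{\hat s})}.$$

The map $\phi\mapsto\phi^s$ has norm $s^{-\alpha/2}$ on $L^2(\nu)$. Continuous functions with compact support away from the origin are dense in this space. Therefore $\rho(\phi^s,\phi)\to0$ as $s\to1$, uniformly on totally bounded sets.

By (16), $\mathbb M_n^*$ is asymptotically $\rho$-equicontinuous, and $\mathbb M_n^*(I)=0$. The right side of the last display is therefore $\mathbb M_n^*(\phi)+o_P(1)$, uniformly on $\mathcal G_0$. This proves the convergence. The claim about the centring follows from $\hat s\to1$. ∎

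## 8. Examples

### 8.1 Polynomial drift

Suppose that $PV\le\gamma V+b$ and $|g|^r\le V\le c(1+|g|^r)$ for some $r<\alpha$. The sublevel sets of $V$ need not be small. Suppose also that the polynomial drift condition of [JR] holds:
$$PU\le U-c'U^\vartheta+b1_C,\qquad U\ge1,\quad c'>0,\quad \frac{\alpha}{\alpha+r}<\vartheta<1,$$
where $U$ is finite, $C$ is small, and $U$ and $V$ are bounded on $C$.

By concavity, a large multiple $W$ of $U^{1-\vartheta}$ satisfies (5) with constant $f$. The comparison theorem gives $\pi(W^s)<\infty$ for $s=\vartheta/(1-\vartheta)>\alpha/r$. By Hölder's inequality,
$$\mathbb E[W(Y_0)\mid|X_0|>u]\le c\,p(u)^{-1/s}=o(u^r).$$
Also $\mathbb E\tau_C\le\pi(W)+c<\infty$. So the conclusion of Corollary 4 holds for these chains.

### 8.2 Autoregression in a slowly mixing environment

Let $(e_j)$ be an irreducible, aperiodic, positive recurrent chain on a countable set, and fix a state $o$. Let $(Z_j)$ be an independent i.i.d. sequence, regularly varying with index $\alpha$ and with a positive continuous density. For $|a|<1$, put
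$$X_j=aX_{j-1}+s(e_j)Z_j,$$
where $s\ge0$ is bounded and $s(o)>0$.

Let $H(e)$ be the mean hitting time of $o$ from $e$, with $H(o)=0$. Assume that $\mathbb E[H(e_0);s(e_0)>0]<\infty$. If $s$ has finite support, this places no restriction on the environment.

The stationary solution $X_j=\sum_{i\ge0}a^is(e_{j-i})Z_{j-i}$ is regularly varying. Its finite truncations are so by Breiman's lemma, and the remainder is dominated by that of a deterministic geometric series in the $|Z_j|$; compare [HS].

We apply Theorem 3 to $Y_j=(e_j,X_j)$. Choose $0<t<\min(1,\alpha/2)$ and $r\in(\alpha-t,\alpha)$, and set
$$V=|x|^r,\qquad W=AH(e)+|x|^t,\qquad C=\{o\}\times[-x_0,x_0].$$
We have $PH=H-1$ off $o$, $PH(o)<\infty$, and $P|x|^t\le|a|^t|x|^t+c$. So (5) holds with constant $f$ when first $A$ and then $x_0$ are large. The density assumption makes $C$ small for every large $m$, with $\lambda$ uniform on $C$. Together with the drift of $W$, this gives Harris ergodicity.

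Since $P^iH\le H+ci$,
$$\mathbb E[H(e_0)|X_0|^t]\le c\sum_{i\ge0}|a|^{it}\,\mathbb E[H(e_i);s(e_0)>0]<\infty.$$
Thus $\mathbb E[W(Y_0)|X_0|^t]<\infty$, and the left side of (6) is $O(u^{-t}/p(u))=o(u^r)$. Hence (R) holds. Theorem 1(a) and Corollary 5 therefore apply at every intermediate threshold.

The drift of $W$ also gives $0\le\mathbb E[\tau_C-\tau_o]\le\mathbb E|X_{\tau_o}|^t<\infty$, so $\tau_o$ may replace $\tau_C$ in (T). Suppose that $\mathbb P_o(\tau_o>j)\asymp j^{-\beta}$ with $\beta>1$. Then $\mathbb P(\tau_o>j)\asymp j^{1-\beta}$, and Theorem 1(b) gives the following exact ranges.

| Return-time exponent | $\mathbb M_n(I)\Rightarrow\mathbb G(I)$ holds exactly for |
|---|---|
| $\beta>2$ | all intermediate sequences |
| $\beta=2$ | $k_n=o(n/\log n)$ |
| $1<\beta<2$ | $k_n=o(n^{2(1-1/\beta)})$ |

None of these chains is geometrically ergodic. The ranges also go beyond the general mixing theorem [KSW, Theorem 3.4]. To see this, take $s=1_{\{o\}}$, so that visits to $o$ can be read off from $(X_j)$. The events "no visit in $(-j,0]$" and "no visit in $(j,2j]$" show that the absolute regularity coefficients satisfy $\beta_j\gtrsim j^{1-\beta}$. That theorem requires block lengths $r_n$ with $r_nk_n/n\to0$ and $n\beta_{r_n}/r_n\to0$. These conditions force $k_n=o(n^{1-1/\beta})$.

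### 8.3 Geometric ergodicity does not imply (R)

Let $Z\ge1$ have tail $z^{-\alpha}$, and put $\chi(z)=\lceil1+\log z\rceil$. Given $Z$, let $S=\chi(Z)$ with probability $\chi(Z)^{-2}$, and let $S=1$ otherwise.

Define a chain as follows. From a state $o$, it stays at $o$ with probability $1/2$ and otherwise jumps to a fresh copy of $(Z,S)$. From $(z,i)$, it moves to $(z,i-1)$ if $i>1$ and to $o$ if $i=1$. Put $g(o)=0$, $g(z,i)=z$ and $C=\{o\}$.

The stationary law gives $p(u)=c\,\mathbb E[S;Z>u]\sim cu^{-\alpha}$. Since $\mathbb E[S-1;Z>u]=o(u^{-\alpha})$, two exceedances in a fixed window have probability $o(p(u))$. So $(X_j)$ is regularly varying with asymptotically independent coordinates, and $\sigma^2(I)=1$.

For $r<\alpha/2$, put $V(z,i)=z^re^{ri}$ and $V(o)=1$. Then $PV\le e^{-r}V+b1_C$, so the chain is geometrically ergodic. Nevertheless, for every $L$,
$$R_L(u)=\frac{\mathbb E[(S-L)_+(S-L+1);\,Z>u]}{2\,\mathbb E[S;\,Z>u]}\to\frac12.$$
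By Theorem 2, the convergence $\mathbb M_n(I)\Rightarrow N(0,1)$ fails for some intermediate sequence.

In this example, (5) and (6) hold with constant $f$, $W(z,i)=fi$ and $W(o)=0$. Moreover, $\mathbb E[\log(1+V(Y_0)/u^r)\mid X_0>u]$ is bounded. So (7) cannot be weakened to boundedness of this logarithmic moment.
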